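\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts, enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emp}[theorem]{}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\DK}{\operatorname{DK}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\numberwithin{equation}{section}

\begin{document}

\title{Wild quotients of affine space}
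\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$. For each $n\geq 3$ we construct a smooth affine variety
which is not an affine space, although it is the quotient of affine $n$-space by a free action of
any given non-trivial group of order dividing $p^n$. In particular, a polynomial automorphism of order $p$
without fixed points need not be conjugate to a translation. This happens already in dimension three,
where the quotients vary in families of arbitrarily large dimension.
We also exhibit an automorphism of order $p$ of affine four-space whose quotient is smooth
and is not even stably an affine space.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article is concerned with \emph{wild quotients of affine space}. We fix a field $k$ of characteristic $p>0$,
and let a finite $p$-group $G$ act by $k$-automorphisms on a polynomial ring $A$ in $n$ variables.
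The quotient of $\Aff^n=\Spec A$ is the spectrum of the ring of invariants $A^G$.
The action is called \emph{free} if no element $g\neq 1$ fixes a geometric point. Then $\Aff^n\to\Spec A^G$
is a $G$-torsor, and the quotient is smooth. The basic example is the translation $u\mapsto u+1$ in one
of the variables, whose quotient is again an affine space. In characteristic zero, no non-trivial finite group
acts freely on $\Aff^n$.

For a linear action, the ring $A^G$ is graded, so it is a polynomial ring as soon as it is smooth.
Wild actions can rarely be linearized, and free ones never can. One is thus led to the following two questions.

\begin{emp}\label{questions}
\emph{If the quotient $\Aff^n/G$ is smooth, must it be an affine space?
Is every automorphism of $\Aff^n$ of order $p$ without fixed points conjugate to a translation?}
\end{emp}

Both answers are positive for $n\leq 2$ (see \ref{plane}). Fleischmann and Woodcock \cite{FW} constructed, for every
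finite $p$-group, free actions whose invariants form a polynomial ring. Maubach \cite{Maubach} determined the
invariants of triangular automorphisms of $\Aff^n$ over $\FF_p$ that act transitively on the rational points, and again
found polynomial rings. Automorphisms $\sigma$ of order $p$ in three variables were studied by Kuroda \cite{Kuroda}.
For several families of automorphisms coming from actions of the additive group $\GG_a$, he showed that
$A^{\langle\sigma\rangle}$ is a polynomial ring exactly when the \emph{plinth ideal}
$(\sigma-1)A\cap A^{\langle\sigma\rangle}$ is principal. For a free action this ideal is the unit ideal, so a
general criterion of this kind would force the quotient to be an affine space. The counterpart of the second question
in characteristic zero is Kaliman's theorem \cite{Kaliman} that every free action of $\GG_a$ on complex
three-space is a translation.

We show that both questions in \ref{questions} have a negative answer, for every prime $p$ and every $n\geq 3$.
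A single variety serves for all groups of order dividing $p^n$.

\medskip
\noindent
{\bf Theorem (see \ref{free actions}).}
{\it Let $n\geq 3$. There is a smooth affine variety $X$ of dimension $n$ over $k$, not isomorphic to $\Aff^n$
over any extension of $k$, with the following property. Every non-trivial group $G$ of order dividing $p^n$
acts freely on $\Aff^n$ with quotient $X$.}
\medskip

The actions are explicit. Let $s\geq 2$ be prime to $p$, and consider in $k[x,v,w]$ the polynomials
$$
\tau:=w^p+xv\quadand \Delta:=\frac{(\tau+x)^s-\tau^s}{x}.
$$
Then the formulas
\begin{equation}\label{explicit}
\sigma(x)=x,\qquad \sigma(v)=v+1+x^{p-1}\Delta^p,\qquad \sigma(w)=w-x\Delta
\end{equation}
define an automorphism of order $p$ without fixed points, whose ring of invariants is not a polynomial ring
(\ref{explicit example}). It belongs to an action of $\GG_a$, so the criterion by the plinth ideal does not
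extend to all automorphisms of this kind. Such examples are abundant.

\medskip
\noindent
{\bf Theorem (see \ref{families}).}
{\it Let $G$ be a group of order $p$, $p^2$ or $p^3$. There are families of free actions of $G$ on $\Aff^3$,
depending on arbitrarily many parameters, whose quotients are pairwise non-isomorphic.}
\medskip

Our quotients belong to the class of hypersurfaces which Asanuma \cite{Asanuma} and Gupta
\cite{Gupta1, Gupta2, Gupta3} attached to the exotic embeddings of the line in the plane, and which provide
the counterexamples to Zariski's cancellation problem in characteristic $p$. That they are not affine spaces is a theorem
of Gupta and Ghosh--Gupta, recalled in \ref{gupta}. Our contribution is to find among them varieties that
have an affine space as a Galois covering. The mechanism is that an Artin--Schreier covering can degenerate
to an inseparable one along a divisor, and that an inseparable covering of the plane can straighten an exotic line.

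These quotients become affine spaces after multiplication with $\Aff^1$ (\ref{stable}). If the action is allowed to
ramify in codimension $1$, even this can fail.

\medskip
\noindent
{\bf Theorem (see \ref{asanuma} and \ref{fourfold}).}
{\it In each of the following cases there is an automorphism of order $p$ of affine space whose fixed scheme is a
reduced hyperplane, and whose quotient is the given smooth hypersurface:
\begin{enumerate}[\rm (i)]
\item Asanuma's threefold $x^py+z^{p^2}+t+t^{sp}=0$, where $s\geq 2$ is prime to $p$.
\item The fourfold $xy=a+z^p-a^pb$. It carries a vector bundle that is not stably trivial, so its product
with an affine space is never an affine space.
\end{enumerate}}
\medskip

Sections \ref{sec triangular} and \ref{sec lines} are preparatory, and treat triangular actions and lines in
the plane. Section \ref{sec coverings} introduces the hypersurfaces and contains the main computation.
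The three theorems above are proved in Sections \ref{sec free}, \ref{sec families} and \ref{sec ramified}, respectively.

\section{Triangular actions}
\label{sec triangular}

The results of this section are known. We include proofs, because we need the precise shape of the equations
in \ref{tower}. Two standard facts are used repeatedly.

\begin{emp}\label{facts}
Let $G$ be a finite group acting faithfully on a domain $A$.

(a) \emph{Suppose that $B\subset A^G$ is a normal subring, and that $A$ is a free $B$-module of rank $|G|$. Then $A^G=B$.}
Indeed, comparing degrees gives $\Frac(A)^G=\Frac(B)$, and $A^G$ is integral over $B$.

(b) \emph{If the action is free, then $H^i(G,A)=0$ for all $i\geq 1$.}
Indeed, $A$ is then finite \'etale over $A^G$, and so contains an element of trace one.
\end{emp}

The next construction goes back to Witt \cite{Witt}; see also \cite{Saltman} and \cite{FW}.

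\begin{lemma}\label{tower}
Let $G$ be a group of order $p^r$. There is a free action of $G$ on $k[s_1,\dots,s_r]$, and there are polynomials
$c_i\in k[s_1,\dots,s_{i-1}]$, such that the ring of invariants is the polynomial ring in the elements
$$
a_i:=s_i^p-s_i+c_i,\qquad i=1,\dots,r.
$$
\end{lemma}

\proof
We use induction on $r$, the case $r=0$ being trivial. Write $G$ as a central extension of a group $H$ by $\FF_p$.
Thus $G=\FF_p\times H$ as a set, with product $(i,g)(j,h)=(i+j+e(g,h),gh)$ for a normalized $2$-cocycle $e$.
Let $H$ act on $P:=k[s_1,\dots,s_{r-1}]$ as in the statement. By \ref{facts} (b) there are elements $b_g\in P$ with
$$
b_g+g(b_h)-b_{gh}=e(g,h).
$$
Taking $g=h=1$ gives $b_1=0$. The rule $(i,g)(s_r):=s_r+i+b_g$ extends the action on $P$ to an action of $G$ on $P[s_r]$.
This action is free, since an element $(i,g)$ with $g\neq 1$ has no fixed point on $\Spec P$, and $(i,1)$ translates $s_r$ by $i$.

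As $e$ takes values in $\FF_p$, the elements $b_g^p-b_g$ form a $1$-cocycle. Using \ref{facts} (b) again, we find $c_r\in P$
with $b_g^p-b_g=c_r-g(c_r)$. Then $a_r:=s_r^p-s_r+c_r$ is invariant. The ring $P[s_r]$ is free of rank $p^r$ over
the polynomial ring $k[a_1,\dots,a_r]$, and we conclude with \ref{facts} (a).
\qed

\medskip
The following proposition shows that the bound $n\geq 3$ in our results is sharp.

\begin{proposition}\label{plane}
Let $G\subset\Aut_k(k[x,y])$ be a finite $p$-group. Then $k[x,y]^G$ is a polynomial ring. If $G$ has order $p$ and
acts freely, then its generators are conjugate to translations.
\end{proposition}

\proof
The group $\Aut_k(k[x,y])$ is the amalgamated product of the affine group and the triangular group
(\cite{vdK}, \cite{Nagata}), so $G$ is conjugate to a subgroup of one of these factors (\cite{Serre}, I.4.3).
A $p$-subgroup of $\operatorname{GL}_2(k)$ fixes a non-zero vector, and $k^\times$ has no element of order $p$. In both cases
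we may therefore assume that
$$
g(x)=x+\beta_g\quadand g(y)=y+P_g(x),
$$
with $\beta_g\in k$. Let $H\subset G$ be the stabilizer of $x$, and set $N:=\prod_{g\in H}g(y)$. Then
$k[x,y]^H=k[x,N]$ by \ref{facts} (a). The group $G/H$ acts freely on $k[x]$. Since $g(N)$ generates $k[x,N]$ over $k[x]$,
and $G$ has no non-trivial character with values in $k^\times$, we have $g(N)-N\in k[x]$. By \ref{facts} (b) there is
some $Q\in k[x]$ such that $N':=N-Q$ is invariant. Hence $k[x,y]^G$ is the polynomial ring in $N'$ and $\prod_{g\in G/H}g(x)$.

Suppose now that $G$ has order $p$ and acts freely. If $H$ is trivial, then $G$ acts by translations in the coordinates $x,N'$.
If $H=G$, then the polynomials $P_g$ with $g\neq 1$ have no roots, and are thus constant.
\qed

\section{Lines in the affine plane}
\label{sec lines}

A polynomial $q\in k[z,t]$ is a \emph{coordinate} if $k[z,t]=k[q,q']$ for some $q'$. It is a \emph{line} if
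$k[z,t]/(q)$ is a polynomial ring in one variable. Segre \cite{Segre} and Nagata \cite{Nagata} found lines in
characteristic $p$ that are not coordinates. We need a family of such lines, and a way to tell its members apart.
The tool is a classical consequence of van der Kulk's theorem.

\begin{lemma}\label{leading form}
Grade $k[z,t]$ by giving $z$ and $t$ positive integer weights, neither of which divides the other. Then the leading
form of every coordinate is a scalar multiple of a positive power of $z$ or of $t$.
\end{lemma}

\proof
Call \emph{chain} a sequence $q_0,\dots,q_\ell$ with $\ell\geq 1$, such that $q_0$ and $q_1$ have total degree one and
$k[q_{i-1},q_i]=k[z,t]$ for all $i$. By \cite{vdK}, every pair of generators of $k[z,t]$ arises from $(z,t)$ through moves
$(q,q')\mapsto (q',\alpha q+P(q'))$ with $\alpha\in k^\times$. So a given coordinate is the last term of a chain, and we choose a shortest one.
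For $1\leq i<\ell$ we have
$$
q_{i+1}=\alpha_iq_{i-1}+P_i(q_i),\qquad \alpha_i\in k^\times.
$$
All $P_i$ have degree at least two. Otherwise we could shorten the chain, by omitting $q_0$ if $i=1$,
by omitting $q_i$ if $i\geq 2$ and $P_i$ has degree one, and by omitting $q_{i-1}$ and $q_i$ if $i\geq 2$ and $P_i$ is constant.

The two weights are distinct, so the leading forms of $q_0$ and $q_1$ are scalar multiples of variables. The weighted degree of
$P_1(q_1)$ is a proper multiple of one of the weights, and hence differs from that of $q_0$. Thus the leading form of $q_2$ has the required
shape, and $q_2$ has larger weighted degree than $q_1$. By induction, for $i\geq 2$ the leading form of $q_{i+1}$ is that of $P_i(q_i)$,
and the weighted degrees keep increasing. The assertion follows.
\qed

\begin{emp}\label{notation lines}
For $\psi\in k[T]$, let $\psi^{(p)}$ be the polynomial obtained by raising the coefficients to the $p$-th power, so that
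$\psi^{(p)}(T^p)=\psi(T)^p$. We set
$$
h=h_\psi:=\psi^{(p)}(t)-z^p\quadand f=f_\psi:=t+h^p.
$$
Adding to $\psi$ a polynomial $\eta(T^p)$ replaces $h(z,t)$ by $h(z-\eta(t),t)$. Up to a change of coordinates, the triple $(t,h,f)$
thus depends only on the class of $\psi$ modulo $k[T^p]$. This allows two normalizations, which we use at different places.

(a) If the derivative $\psi'$ is not constant, we may assume that $\psi$ has degree $s\geq 2$ prime to $p$.

(b) We may always assume that $\psi=\varphi^p-\varphi$ for some $\varphi\in k[T]$, because $\psi$ is congruent to
$(-\psi)^p-(-\psi)$ modulo $k[T^p]$.
\end{emp}

\begin{proposition}\label{line}
The substitution
\begin{equation}\label{parametrization}
z\longmapsto w+\psi(w^p),\qquad t\longmapsto w^{p^2}
\end{equation}
induces an isomorphism $k[z,t]/(f)\to k[w]$. If $\psi'$ is not constant, then the line $f$ is not a coordinate.
\end{proposition}

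\proof
The substitution sends $h$ to $-w^p$, hence $f$ to zero. In $k[z,t]/(f)$ we have $t=(-h)^p$, so the element
$w_0:=z-\psi(-h)$ satisfies $w_0^p=z^p-\psi^{(p)}(t)=-h$. It follows that $t=w_0^{p^2}$ and $z=w_0+\psi(w_0^p)$.
Thus $w_0$ generates $k[z,t]/(f)$. As it maps to $w$, the first assertion holds.

Now let $\psi$ have degree $s\geq 2$ prime to $p$, and give $z$ and $t$ the weights $ps$ and $p^2$. These are the degrees of their images
in $k[w]$, and neither divides the other. By Lemma \ref{leading form}, the leading form of a coordinate is a single monomial. Hence
\begin{equation}\label{degree}
\deg_w q(w+\psi(w^p),w^{p^2})=\text{weighted degree of $q$}
\end{equation}
for every coordinate $q$. In particular, no coordinate maps to zero.
\qed

\begin{proposition}\label{equivalent lines}
Let $\psi_1,\psi_2\in k[T]$, and assume that the degree $s$ of $\psi_1$ is prime to $p$ and larger than $p$. Suppose that a $k$-automorphism
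$\theta$ of $k[z,t]$ maps the ideal $(f_{\psi_2})$ onto $(f_{\psi_1})$. Then there are $\alpha\in k^\times$ and $\beta\in k$ with
$$
\psi_1'(T)=\alpha^{p-1}\psi_2'(\alpha^pT+\beta^p).
$$
\end{proposition}

\proof
Through \eqref{parametrization}, the map $\theta$ induces an automorphism $w\mapsto\alpha w+\beta$ of $k[w]$. The coordinate $\theta(t)$
restricts to $(\alpha w+\beta)^{p^2}$ on the first line. By \eqref{degree} its weighted degree is $p^2$, which is smaller than the weight of $z$.
So $\theta(t)$ is a polynomial of degree one in $t$, and consequently $\theta(z)=\gamma z+Q(t)$ with $\gamma\in k^\times$. Restricting the last
equation to the first line gives
$$
\alpha w+\beta+\psi_2(\alpha^pw^p+\beta^p)=\gamma w+\gamma\psi_1(w^p)+Q(w^{p^2}).
$$
The coefficients of $w$ show that $\gamma=\alpha$. After cancelling these terms we obtain an identity in $T=w^p$, and its derivative is the
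desired formula.
\qed

\section{Some Artin--Schreier coverings}
\label{sec coverings}

\begin{emp}\label{notation B}
Let $n\geq 3$, and set $d:=n-2$ and $a:=x_1\cdots x_d$. For $\psi\in k[T]$ and $\mu\in k[x_1,\dots,x_d]$, with $h=h_\psi$ as in \ref{notation lines}, we define
$$
B_{\psi,\mu}:=k[x_1,\dots,x_d,y,z,t]\big/\big(a^py-t-h^p+(\mu a)^{p-1}h\big).
$$
When $\mu=1$, we simply write $B_\psi$. The partial derivative of the equation with respect to $y$ is $a^p$, and the one with respect to $t$ is
congruent to $-1$ modulo $a$. So $B_{\psi,\mu}$ is smooth of dimension $n$. Up to isomorphism, it depends on $\psi$ only modulo $k[T^p]$.
\end{emp}

Recall that the \emph{Derksen invariant} $\DK(B)$ of a $k$-algebra $B$ is the subalgebra generated by the invariants of all non-trivial
actions of $\GG_a$ on $B$. We rely on the following result. For $d=1$ it is contained in \cite[Theorem 3.11]{Gupta2}. For arbitrary $d$,
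part (i) is contained in the main theorem of Ghosh and Gupta \cite{GG}, which extends \cite{Gupta3}.

\begin{theorem}[Gupta, Ghosh--Gupta]\label{gupta}
Let $f\in k[z,t]$ be a line that is not a coordinate. Let $r_1,\dots,r_d\geq 2$ and $g\in k[x_1,\dots,x_d,z,t]$, and set
$$
B:=k[x_1,\dots,x_d,y,z,t]/(x_1^{r_1}\cdots x_d^{r_d}y-f-x_1\cdots x_d\,g).
$$
\begin{enumerate}[\rm (i)]
\item The $k$-algebra $B$ is not a polynomial ring.
\item If $d=1$, then $\DK(B)=k[x_1,z,t]$.
\end{enumerate}
\end{theorem}

By Proposition \ref{line}, the theorem applies to $B_{\psi,\mu}$ whenever $\psi'$ is not constant, with $r_i=p$ and $g=-\mu^{p-1}a^{p-2}h$.
The same is true after any extension of $k$. In contrast, adjoining an Artin--Schreier root of $y$ produces a polynomial ring.
We prove this over an arbitrary base, in order to treat towers of coverings later on.

\begin{proposition}\label{key}
Let $S$ be a $k$-algebra, and let $\zeta,\tau,t,u$ be indeterminates. Let $a,\mu\in S$ and $z,c\in S[\zeta]$, and write $h(t):=\psi^{(p)}(t)-z^p$.
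Assume that there is an element $w\in S[\zeta,\tau]$ such that
\begin{equation}\label{hypothesis}
w-\zeta\in S[\tau]\quadand z-\psi(\tau)\in S[w].
\end{equation}
Then the ring
$$
A:=S[\zeta,t,u]\big/\big(a^p(u^p-\mu^{p-1}u+c)-t-h(t)^p+(\mu a)^{p-1}h(t)\big)
$$
is a polynomial ring in two variables over $S$.
\end{proposition}

\proof
Add to the presentation of $A$ the generator $\tau$ and the relation $\tau=au-h(t)$. Then
$$
\tau^p-(\mu a)^{p-1}\tau=a^p(u^p-\mu^{p-1}u)-h(t)^p+(\mu a)^{p-1}h(t),
$$
so the original relation becomes $t=t_0$, where
$$
t_0:=\tau^p-(\mu a)^{p-1}\tau+a^pc\in S[\zeta,\tau].
$$
Eliminating $t$, we get
$$
A=S[\zeta,\tau,u]/(au-\tau-h(t_0)).
$$
Modulo $a$ we have $t_0\equiv\tau^p$, and therefore $h(t_0)\equiv-(z-\psi(\tau))^p$. Thus we can write
$$
\tau+h(t_0)=q+ae,\qquad\text{where } q:=\tau-(z-\psi(\tau))^p\text{ and } e\in S[\zeta,\tau].
$$
The first condition in \eqref{hypothesis} shows that $w,\tau$ is a system of variables for $S[\zeta,\tau]$. The second shows that $q-\tau\in S[w]$,
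so that $w,q$ is a system of variables as well. With $v:=u-e$ we obtain
$$
A=S[w,q,v]/(av-q)=S[w,v].
$$
\qed

\begin{proposition}\label{order p}
Keep the notation of {\rm \ref{notation B}}, and assume that $\mu\neq 0$. Let
$$
A:=B_{\psi,\mu}[u]/(u^p-\mu^{p-1}u-y),
$$
and let $\sigma$ be the automorphism of $A$ over $B_{\psi,\mu}$ with $\sigma(u)=u+\mu$. Then the following hold:
\begin{enumerate}[\rm (i)]
\item The ring $A$ is a polynomial ring $k[x_1,\dots,x_d,v,w]$.
\item The automorphism $\sigma$ has order $p$, and its ring of invariants is $B_{\psi,\mu}$.
\item The fixed scheme of $\sigma$ is defined by $\mu A$, and the plinth ideal is $\mu B_{\psi,\mu}$.
\end{enumerate}
\end{proposition}

\proof
For (i), eliminate $y$ and apply Proposition \ref{key} with $S=k[x_1,\dots,x_d]$, $z=\zeta$, $c=0$ and $w=z-\psi(\tau)$.
The domain $A$ is free of rank $p$ over $B:=B_{\psi,\mu}$. So $B$ is a domain, and it is normal because it is smooth. Now (ii) follows from \ref{facts} (a).
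Since $u$ generates $A$ over $B$, the set $(\sigma-1)A$ is contained in $\mu A$, and it contains $\mu B=(\sigma-1)(Bu)$.
By faithful flatness we have $\mu A\cap B=\mu B$, which gives (iii).
\qed

\section{Free actions}
\label{sec free}

\begin{theorem}\label{free actions}
Let $n\geq 3$, and let $\psi\in k[T]$ be a polynomial whose derivative is not constant. Let $X:=\Spec B_\psi$ be as in {\rm \ref{notation B}}.
\begin{enumerate}[\rm (i)]
\item The smooth variety $X$ is not isomorphic to $\Aff^n$ over any extension of $k$.
\item Every non-trivial group $G$ of order dividing $p^n$ acts freely on $\Aff^n$ with quotient $X$.
\end{enumerate}
\end{theorem}

\proof
Part (i) follows from Proposition \ref{line} and Theorem \ref{gupta}. For (ii), we may assume by \ref{notation lines} (b) that $\psi=\varphi^p-\varphi$.
Write $|G|=p^r$ with $1\leq r\leq n$. The case $r=1$ is Proposition \ref{order p} with $\mu=1$, so let $r\geq 2$.

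Lemma \ref{tower} provides a $G$-torsor $\Spec k[s_1,\dots,s_r]\to\Spec k[a_1,\dots,a_r]$. We pull it back to $X$ by sending $a_1,\dots,a_r$ to the last
$r$ entries of the sequence $x_1,\dots,x_{n-2},z,y$. This gives a $G$-torsor $\Spec A\to X$. In particular, $G$ acts freely on $A$, and $A^G=B_\psi$.
It remains to show that $A$ is a polynomial ring.

By construction, $A$ is obtained from $B_\psi$ by adjoining elements $s_1,\dots,s_{r-2}$, $\zeta:=s_{r-1}$ and $u:=s_r$, subject to the relations
\begin{align*}
x_{n-r+i}&=s_i^p-s_i+c_i\qquad (1\leq i\leq r-2),\\
z&=\zeta^p-\zeta+c_{r-1},\\
y&=u^p-u+c_r.
\end{align*}
We use these to eliminate the generators on the left. Consider the polynomial ring in $n-2$ variables
$$
S:=k[x_1,\dots,x_{n-r},s_1,\dots,s_{r-2}].
$$
Then $a$ and $c_{r-1}$ lie in $S$, whereas $z$ and $c_r$ lie in $S[\zeta]$. So $A$ has the presentation in Proposition \ref{key}, with $\mu=1$ and $c=c_r$.
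Set $w:=\zeta-\varphi(\tau)$. Since
$$
z-\psi(\tau)=\zeta^p-\zeta+c_{r-1}-\varphi(\tau)^p+\varphi(\tau)=w^p-w+c_{r-1},
$$
both conditions in \eqref{hypothesis} hold. Hence $A$ is a polynomial ring in two variables over $S$.
\qed

\begin{corollary}\label{conjugacy}
Every automorphism of $\Aff^n$ of order $p$ without fixed points is conjugate to a translation if and only if $n\leq 2$.
For $n\geq 3$ there is also a free action of $\ZZ/p^n\ZZ$ on $\Aff^n$ that is not conjugate to the action by translations on the
Witt vectors of length $n$.
\end{corollary}

\proof
The case $n=1$ is clear, and the case $n=2$ is Proposition \ref{plane}. The quotient of $\Aff^n$ by a translation is an affine space.
So is the quotient of the Witt vector scheme $W_n$ by $W_n(\FF_p)=\ZZ/p^n\ZZ$, because the quotient map is the Lang isogeny $W_n\to W_n$.
The remaining assertions thus follow from Theorem \ref{free actions}.
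\qed

\begin{example}\label{explicit example}
Let us make the case $G=\ZZ/p\ZZ$ explicit. In the proof of Proposition \ref{key}, as applied in \ref{order p}, we have $av=q=\tau-w^p$. Thus
$$
\tau=w^p+av\quadand z=w+\psi(\tau),
$$
and $A[1/a]$ is the polynomial ring in $z,\tau$ over $k[x_1,\dots,x_d][1/a]$. Since $\tau=au-h$, the automorphism $\sigma$ fixes $z$ and sends $\tau$ to $\tau+a$.
More generally, for an indeterminate $Y$, let $\Phi$ be the automorphism of $A[1/a][Y]$ that fixes $x_1,\dots,x_d,z,Y$ and sends $\tau$ to $\tau+aY$.
Writing $\psi(\tau+aY)-\psi(\tau)=a\Delta_Y$ with $\Delta_Y\in A[Y]$, we find that
$$
\Phi(w)=w-a\Delta_Y\quadand \Phi(v)=v+Y+a^{p-1}\Delta_Y^p.
$$
The inverse of $\Phi$ is given by the same formulas with $-Y$ in place of $Y$. So $\Phi$ restricts to an automorphism of $A[Y]$. It describes an action
of $\GG_a$ on $\Aff^n$, which specializes to $\sigma$ at $Y=1$. For $n=3$ and $\psi=T^s$ we obtain the automorphism \eqref{explicit}. Its quotient is the hypersurface
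$$
x^py=t+(t^s-z^p)^p-x^{p-1}(t^s-z^p).
$$
\end{example}

The next statement is a special case of Asanuma's results on affine fibrations \cite{Asanuma}. The covering gives a short proof, along the
lines of Danielewski's fiber product argument.

\begin{proposition}\label{stable}
We have $\Spec(B_\psi)\times\Aff^1\simeq\Aff^{n+1}$.
\end{proposition}

\proof
Keep the notation of Example \ref{explicit example}. Extend $\sigma$ to $A[Y]$ by $\sigma(Y)=Y$, and let $\rho$ be the automorphism of $A[Y]$ over $A$ with $\rho(Y)=Y+1$.
Evaluating on $\tau$ and $Y$, one sees that $\Phi^{-1}\rho\Phi=\sigma\rho$. Hence $\rho$ and $\sigma\rho$ have isomorphic rings of invariants. For $\rho$ this is
the polynomial ring $A[Y^p-Y]$. For $\sigma\rho$ it is $B_\psi[Y-u]$, because the variable $Y-u$ is invariant.
\qed

\section{Families in dimension three}
\label{sec families}

In this section $n=3$, and we write $x:=x_1$. Infinite families of non-isomorphic hypersurfaces as in \ref{gupta} were obtained in \cite{GG}, by means of the Derksen
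invariant. We use the same invariant to distinguish the quotients $\Spec B_\psi$.

\begin{theorem}\label{families}
Let $m\geq 4$ be prime to $p$. For $\lambda=(\lambda_0,\dots,\lambda_{m-4})\in k^{m-3}$, set
$$
P_\lambda(U):=U^m+U^{m-2}+U^{m-3}+\sum_{i=0}^{m-4}\lambda_iU^i\quadand \psi_\lambda(T):=TP_\lambda(T^p).
$$
Then the threefolds $\Spec B_{\psi_\lambda}$ are pairwise non-isomorphic. Each of them is the quotient of $\Aff^3$ by a free action of any given
group of order $p$, $p^2$ or $p^3$.
\end{theorem}

\proof
The derivative $\psi_\lambda'(T)=P_\lambda(T^p)$ is not constant, so the second assertion follows from Theorem \ref{free actions}.

Let $\psi=\psi_\lambda$. By Theorem \ref{gupta} (ii) we have $\DK(B_\psi)=k[x,z,t]$. The morphism $\Spec B_\psi\to\Spec k[x,z,t]$ is an isomorphism over the open set $x\neq 0$,
and its image meets the plane $x=0$ in the line $f_\psi=0$. The plane is therefore the closure of the complement of the image, and the line is the
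intersection of this plane with the image. It follows that the $k$-algebra $B_\psi$ determines the plane together with the embedded line.

Suppose now that $B_{\psi_\lambda}\simeq B_{\psi_\nu}$. Since $\psi_\lambda$ has degree $pm+1$, Proposition \ref{equivalent lines} gives $\alpha\in k^\times$ and $\beta\in k$ with
$$
P_\lambda(U)=\alpha^{p-1}P_\nu(\alpha^{p^2}U+\beta^{p^2}).
$$
As $m$ is prime to $p$, the coefficient of $U^{m-1}$ shows that $\beta=0$. The coefficients of $U^{m-2}$ and $U^{m-3}$ then show that $\alpha^{p^2}=1$.
Hence $\alpha=1$, and $\lambda=\nu$.
\qed

\section{Actions ramified along a hyperplane}
\label{sec ramified}

The covering $u^p-\mu^{p-1}u=y$ is generically Galois for $\mu\neq 0$, and inseparable for $\mu=0$. In their work on surface singularities,
Lorenzini and Schr\"oer \cite[Section 5]{LS} realize inseparable quotients as $\ZZ/p\ZZ$-quotients by choosing such a parameter $\mu$ so divisible that it no longer affects
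the ring of invariants. We now apply this device to polynomial rings. In both results below, the quotient does not change if the covering is replaced by its inseparable counterpart.

\begin{theorem}\label{asanuma}
Let $s\geq 2$ be prime to $p$. There is an automorphism of order $p$ of $k[x,v,w]$ whose fixed scheme is the plane $x=0$, and whose ring of invariants is isomorphic to
$$
k[x,y,z,t]/(x^py+z^{p^2}+t+t^{sp}).
$$
This ring is smooth, and is not a polynomial ring.
\end{theorem}

\proof
Apply Proposition \ref{order p} with $d=1$, $\psi=T^s$ and $\mu=x$. The equation of $B_{\psi,\mu}$ reads
$$
x^p(y+x^{p-2}h)=t+t^{sp}-z^{p^2}.
$$
Taking $-(y+x^{p-2}h)$ and $-z$ as new variables gives the stated form. The last assertion follows from \ref{notation B} and Theorem \ref{gupta}; for this ring it
is due to Gupta \cite{Gupta1}.
\qed

\medskip
So far the inseparable covering was transversal to the curve along which the ambient space is modified, and changed only its embedding. In the next example
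the curve is replaced by a surface, and the covering is non-trivial on this surface. The quotient then inherits the torsion in the Picard group of the surface.

\begin{theorem}\label{fourfold}
Let $A:=k[x,u,v,w]$ and $a:=xv-w^p$. The formulas
$$
\sigma(x)=x,\qquad \sigma(u)=u+x,\qquad \sigma(v)=v-a^px^{p-1},\qquad \sigma(w)=w-ax
$$
define an automorphism of order $p$ whose fixed scheme is the hyperplane $x=0$. Its ring of invariants is the smooth $k$-algebra
$$
B:=k[x,y,a,b,z]/(xy-a-z^p+a^pb).
$$
The kernel of the rank map $K_0(B)\to\ZZ$ surjects onto $\ZZ/p\ZZ$. In particular, $B$ is not a retract of a polynomial ring over $k$, and $B[Y_1,\dots,Y_m]$ is not a polynomial
ring for any $m\geq 0$.
\end{theorem}

\proof
The ring $B$ is smooth, since the partial derivative of its equation with respect to $a$ is $-1$. Consider the extension
$$
B[u]/(u^p-x^{p-1}u-b),
$$
with the automorphism $u\mapsto u+x$ over $B$. Eliminate $b$, and replace the variables $y$ and $z$ by
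$$
v:=y-a^px^{p-2}u\quadand w:=z-au.
$$
The equation of $B$ becomes $a=xv-w^p$. So the extension is the polynomial ring $A$, and the automorphism is $\sigma$. As in the proof of Proposition \ref{order p}, the fixed
scheme is defined by $xA$, and the ring of invariants is $B$.

We have $B[1/x]=k[x^{\pm1},a,b,z]$ and $B/xB=C[y]$, where
$$
C:=k[a,b,z]/(a+z^p-a^pb).
$$
The equation of $C$ is linear in $b$ with coprime coefficients, and its derivative with respect to $a$ is $1$. So $C$ is a smooth domain. The ring $C[1/a]=k[a^{\pm1},z]$ is factorial,
with group of units $k^\times a^{\ZZ}$. Moreover $C/aC=k[b,z]/(z^p)$, so the divisor of $a$ is $p$ times a prime divisor. It follows that
$$
\Pic(C[y])=\Pic(C)=\ZZ/p\ZZ.
$$
All rings involved are regular, so Quillen's localization sequence \cite{Quillen} takes the form
$$
K_1(B[1/x])\stackrel{\partial}{\lra}K_0(C[y])\lra K_0(B)\lra K_0(B[1/x]).
$$
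By homotopy invariance and the fundamental theorem of $K$-theory, we have $K_0(B[1/x])=\ZZ$ and $K_1(B[1/x])=k^\times x^{\ZZ}$. The map $\partial$ vanishes on $k^\times$ and sends $x$, up to sign,
to the class of the free module $C[y]$. The kernel of the rank map on $K_0(B)$ is thus the quotient of $K_0(C[y])$ by the classes of free modules. The determinant maps this
quotient onto $\Pic(C[y])=\ZZ/p\ZZ$.

Finally, a retract of a polynomial ring over $k$ has $K_0=\ZZ$, and $B$ is a retract of $B[Y_1,\dots,Y_m]$.
\qed

\begin{remark}
Adding variables with trivial action, one obtains for each $n\geq 4$ a smooth quotient of $\Aff^n$ by $\ZZ/p\ZZ$ that is not stably an affine space. Our constructions give no such quotient for $n=3$,
and none for a free action, as Proposition \ref{stable} shows.
\end{remark}

\end{document}
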